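\documentclass[reqno,11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,amsfonts}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[left=3cm,right=3cm,top=2.5cm,bottom=2.5cm]{geometry}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\be}{\mathbf{e}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\sd}{\mathrm{sd}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\intpart}[1]{\left\lfloor #1\right\rfloor}
\DeclareMathOperator{\Div}{div}
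\DeclareMathOperator{\supp}{supp}

\setlist[itemize]{leftmargin=8mm}

\begin{document}

\title[Consistency for droplets: a short proof]{A short proof of the consistency of minimizing movements with smooth mean curvature flow of droplets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{minimizing movements, droplet, contact angle, mean curvature flow, barrier, calibration}

\subjclass[2020]{53E10, 49Q20, 35A15}


\begin{abstract}
We give a short proof of Kholmatov's theorem that minimizing movements of droplets with a prescribed contact angle agree with the smooth mean curvature flow for as long as that flow exists. The proof uses one explicit pair of barriers and the divergence theorem. It needs no regularity theory for minimizers, and it works in every dimension and for locally Lipschitz adhesion coefficients.
\end{abstract}

\maketitle

\section{Introduction}

The surface energy of a droplet resting on a plane is the area of its free surface plus a weighted area of the region it wets. Under the gradient flow of this energy, the free surface moves by mean curvature and meets the plane at the angle given by Young's law; see e.g. \cite{AW,BKh,KKR} for flows with such boundary conditions. Smooth solutions may become singular. Bellettini and Kholmatov \cite{BKh} constructed global weak solutions by the variational scheme of Almgren, Taylor and Wang \cite{ATW} and Luckhaus and Sturzenhecker \cite{LS}. This paper concerns the agreement of these weak solutions with the smooth ones.

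Let $n\ge2,$ $\Omega:=\R^{n-1}\times(0,+\infty)$ and $\beta\in L^\infty(\p\Omega).$ Denote by $BV(\Omega;\{0,1\})$ the class of subsets of $\Omega$ with finite volume and finite perimeter. For $F,F_0$ in this class and $\tau>0$ set
$$
\cF_\beta(F;F_0,\tau):=P(F,\Omega)+\int_{\p\Omega}\beta\chi_F\,d\cH^{n-1}+\frac1\tau\int_{F\Delta F_0}\dd_{F_0}\,dx,
$$
where $\dd_{F_0}(x):=\dist(x,\Omega\cap\p^*F_0)$ and $\p^*$ denotes the reduced boundary.

\begin{definition}[\textbf{Flat flows and GMM, \cite{BKh,DG}}]
A (discrete) \emph{flat flow} starting from $E_0$ with time step $\tau$ is a sequence $\{F(\tau,k)\}_{k\ge0}$ such that $F(\tau,0)=E_0$ and $F(\tau,k)$ minimizes $\cF_\beta(\cdot;F(\tau,k-1),\tau)$ in $BV(\Omega;\{0,1\})$ for each $k\ge1.$ We call $\{F(t)\}_{t\ge0}$ a \emph{generalized minimizing movement}, and write $F(\cdot)\in GMM(\cF_\beta,E_0),$ if there are $\tau_j\to0^+$ and flat flows starting from $E_0$ with
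$$
|F(\tau_j,\intpart{t/\tau_j})\Delta F(t)|\to0\quad\text{for every $t\ge0.$}
$$
\end{definition}

A \emph{smooth mean curvature flow with contact angle $\beta$} is a family of bounded sets $E(t)\subset\Omega$ whose free surfaces $\Gamma(t):=\cl{\Omega\cap\p E(t)}$ solve
\begin{equation}\label{eq:flow}
V=-\kappa_{E(t)}\quad\text{on $\Gamma(t),$}\qquad\qquad \nu_{E(t)}\cdot\be_n=-\beta\quad\text{on $\Gamma(t)\cap\p\Omega$}
\end{equation}
in the classical sense (Definition \ref{def:flow}). Here $\nu_{E(t)}$ is the outer unit normal, $V$ is the velocity in its direction, and $\kappa_{E(t)}$ is the sum of the principal curvatures, positive for balls.

\begin{theorem}[\textbf{Consistency}]\label{teo:main}
Let $\beta$ be locally Lipschitz with $\|\beta\|_\infty<1,$ and let $\{E(t)\}_{t\in[0,T^\dag)}$ be a smooth mean curvature flow with contact angle $\beta$ and $E(0)=E_0.$ Then every $F(\cdot)\in GMM(\cF_\beta,E_0)$ satisfies
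\begin{equation}\label{eq:main}
F(t)=E(t)\quad\text{for all $t\in[0,T^\dag).$}
\end{equation}
More precisely, given $T\in(0,T^\dag)$ and $\rho>0,$ every flat flow starting from $E_0$ with sufficiently small time step satisfies
\begin{equation}\label{eq:uniform}
F(\tau,\intpart{t/\tau})\Delta E(t)\subset\{x:\ \dist(x,\Gamma(t))\le\rho\}\quad\text{for all $t\in[0,T].$}
\end{equation}
\end{theorem}

For $n=3,$ $\beta\in C^{1+\alpha}(\p\Omega)$ and $\Gamma(0)$ of class $C^{2+\alpha},$ the equality \eqref{eq:main} is due to Kholmatov \cite[Theorem 1.2]{Kh}; see \cite{Kh2} for a forced anisotropic version. His argument follows \cite[Section 7]{ATW}. It foliates a neighborhood of $\Gamma(t),$ evolves the leaves by perturbed flows, and slides them until they touch a minimizer. At the touching point it uses the boundary regularity theory of De Philippis and Maggi \cite{DPhM}, which is where the dimension enters. The sliding is started by an $L^\infty$-estimate and a comparison with Winterbottom shapes, and the procedure is repeated on short time intervals. In bounded containers, Eto and Giga \cite{EG} and Eto and Jang \cite{EJ} proved that a Chambolle-type version of the scheme converges to the level-set flow. They use Bernstein-type gradient estimates and the comparison principle for viscosity solutions.

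The proof below uses none of these tools and solves no auxiliary equation. It has three steps. First, we glue local graph representations of $\Gamma(t)$ into a function $u$ which solves the level-set form of \eqref{eq:flow} up to an error $O(|u|)$ (Lemma \ref{lem:defining}). Second, we check by differentiation that
$$
v^\pm=\pm u-\eps e^{Kt-Lx_n}+\eps^3e^{-x_n/\eps^2}
$$
are strict barriers on all of $[0,T]$ (Lemma \ref{lem:barriers}). The last term accounts for the fact that $\dd_{F_0}$ sees only the part of the boundary lying in $\Omega$ (Remark \ref{rem:layer}). Third, we extend the normal of a barrier to a vector field (Lemma \ref{lem:calibration}). The divergence theorem then shows that cutting off the part of a set which crosses the barrier lowers $\cF_\beta$ (Proposition \ref{prop:comparison}). The theorem follows by induction on the time steps.

Several of these ideas have earlier sources. In the absence of a boundary, Chambolle and Novaga \cite{ChN1,ChN2} obtained consistency by comparing one step of the scheme with strict smooth sub- and supersolutions. Testing fronts against strict smooth barriers under Neumann-type conditions appears in \cite{BDL}, and exponential weights are the classical way to make such inequalities strict. Calibrations adapted to a contact angle were used by Hensel and Laux \cite{HL} to prove weak-strong uniqueness of BV solutions. The contribution here is the explicit construction of the barriers from the given flow, together with the treatment of the distance term at the contact line.

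Section \ref{sec:prelim} contains the three steps, and Section \ref{sec:proof} contains the induction.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Notation}

From now on $\beta$ is as in Theorem \ref{teo:main}. We fix $T\in(0,T^\dag)$ and put $Q:=\cl\Omega\times[0,T].$ We write $v\in C^2_1$ if $v,$ $\p_tv$ and the spatial derivatives $\nabla v,$ $\nabla^2v$ are jointly continuous up to the boundary. The horizontal gradient is $\nabla'v:=\nabla v-(\p_nv)\be_n.$ Where $\nabla v\neq0$ we set
$$
\nu_v:=\frac{\nabla v}{|\nabla v|},\qquad \kappa_v:=\Div\nu_v,\qquad A_v:=I-\nu_v\otimes\nu_v,\qquad\text{so that}\qquad |\nabla v|\kappa_v=A_v:\nabla^2v.
$$

As in \cite{BKh,Kh}, a set $H\subset\Omega$ of finite perimeter in $\Omega$ is identified with its points of density one. The signed distance $\sd_H$ equals $-\dd_H$ in $H$ and $\dd_H$ in $\Omega\setminus H.$ Thus $\sd_{\Omega\setminus H}=-\sd_H.$ Recall that $\chi_H$ is constant on each connected open subset of $\Omega$ not meeting $\p^*H.$

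We use two further standard facts; see \cite[Lemma 12.22]{Maggi}, \cite[Chapter 2]{Giusti} and \cite[Section 2]{BKh}. If $F$ and $G$ have finite perimeter in $\Omega,$ then
\begin{equation}\label{eq:submod}
P(F\cap G,\Omega)+P(F\cup G,\Omega)\le P(F,\Omega)+P(G,\Omega).
\end{equation}
If $S\in BV(\Omega;\{0,1\}),$ then the trace of $\chi_S$ belongs to $L^1(\p\Omega),$ and
\begin{equation}\label{eq:gauss}
-\int_\Omega\xi\cdot D\chi_S=\int_S\Div\xi\,dx+\int_{\p\Omega}(\xi\cdot\be_n)\chi_S\,d\cH^{n-1}
\end{equation}
for every bounded $\xi\in C^1(\cl\Omega;\R^n)$ with bounded gradient.

\subsection{Smooth evolution of droplets and its defining function}

\begin{definition}[\textbf{Smooth flow}]\label{def:flow}
A family $\{E(t)\}_{t\in[0,T^\dag)}$ of nonempty bounded sets in $BV(\Omega;\{0,1\})$ is a \emph{smooth mean curvature flow with contact angle $\beta$} if the following holds for each $T<T^\dag.$ There are a compact $(n-1)$-dimensional $C^2$-manifold $M,$ possibly with boundary, and a map $p\in C^2_1(M\times[0,T];\R^n)$ such that $p(\cdot,t)$ is an embedding with image $\Gamma(t),$ $p(\p M,t)=\Gamma(t)\cap\p\Omega,$ and \eqref{eq:flow} holds with $V=\p_tp\cdot\nu_{E(t)}.$
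\end{definition}

The flow in \cite[Theorem 1.2]{Kh} has a parametrization of class $C^{2+\alpha}$ in space and $C^{1+\alpha/2}$ in time, up to the boundary and up to $t=0$ (see \cite[Definition 2.2 and Theorem 2.6]{Kh}). It is therefore covered by Definition \ref{def:flow}.

\begin{lemma}[\textbf{Defining function}]\label{lem:defining}
Let $\{E(t)\}$ be a smooth mean curvature flow with contact angle $\beta.$ There exist $u\in C^2_1(Q),$ $r\in(0,1/4)$ and $C>0$ such that:
\begin{itemize}
\item[\rm(a)] $E(t)=\Omega\cap\{u(\cdot,t)<0\},$ $\Gamma(t)=\{u(\cdot,t)=0\},$ and $u=1$ outside a compact set;
\item[\rm(b)] on the compact set $N:=\{|u|\le r\}$ we have
$$
\dist(x,\Gamma(t))\le|u|,\qquad|\nabla u|\ge\tfrac12,\qquad\big|\p_tu-|\nabla u|\kappa_u\big|\le C|u|;
$$
\item[\rm(c)] on $N\cap\{x_n=0\}$ we have $\big|\p_nu+\beta|\nabla u|\big|\le C|u|$ and $|\nabla'u|\ge1/C.$
\end{itemize}
\end{lemma}

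\begin{proof}
The set $\Sigma:=\{(x,t)\in Q:\ x\in\Gamma(t)\}$ is compact. On $Q\setminus\Sigma$ let $w_0(x,t):=-1$ if $x\in\cl{E(t)}$ and $w_0(x,t):=1$ otherwise. This function is locally constant, because its value is determined by the parity of the number of crossings of $\Gamma(t)$ by a generic upward ray from $x.$
\smallskip

{\it Step 1: local graphs.} Given $(x_0,t_0)\in\Sigma,$ pick a unit vector $e$ with $e\cdot\nu_{E(t_0)}(x_0)>0.$ If $x_0\in\p\Omega,$ we take $e$ \emph{horizontal}, which is possible since $|\beta(x_0)|<1.$ Let $\pi$ be the orthogonal projection onto $e^\perp.$ For horizontal $e$ it preserves $x_n,$ so that $\pi p(\cdot,t)$ maps $M$ into the halfspace $\pi(\cl\Omega)$ and $\p M$ into its boundary.

By the inverse function theorem for $(y,t)\mapsto(\pi p(y,t),t),$ the set $\Sigma$ is a graph $\{x\cdot e=f(\pi x,t)\}$ in a relatively open neighborhood $U\subset Q$ of $(x_0,t_0).$ The chain rule gives $f\in C^2_1.$ If $U$ is small, then
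$$
w(x,t):=x\cdot e-f(\pi x,t)
$$
vanishes on $U\cap\Sigma$ and has the sign of $w_0$ on $U\setminus\Sigma.$ If $x_0\in\Omega,$ we also take $U$ disjoint from $\{x_n=0\}.$

For $(x,t)\in U$ the point $\hat x:=x-w(x,t)e$ lies on $\Gamma(t),$ and $\hat x\in\p\Omega$ whenever $x\in\p\Omega.$ The derivatives of $w$ depend only on $(\pi x,t)=(\pi\hat x,t).$ Hence, by \eqref{eq:flow} at $\hat x,$
\begin{equation}\label{eq:local}
|\nabla w|\ge1,\qquad\nu_w(x,t)=\nu_{E(t)}(\hat x),\qquad\p_tw=A_w:\nabla^2w\qquad\text{in all of $U.$}
\end{equation}

{\it Step 2: gluing.} Cover $\Sigma$ by such neighborhoods $U_1,\dots,U_m,$ with functions $w_1,\dots,w_m.$ Take a smooth partition of unity $\eta_0,\dots,\eta_m$ on $Q$ such that $\eta_0$ vanishes near $\Sigma$ and $\eta_i$ has compact support in $U_i$ for $i\ge1.$ Set
$$
u:=\sum_{i=0}^m\eta_iw_i.
$$
All the $w_i$ defined at a given point have the same sign. This gives (a), as well as $|u|=\sum_i\eta_i|w_i|.$ As $r\to0^+$ the compact sets $N=\{|u|\le r\}$ decrease to $\Sigma,$ so $N\cap\supp\eta_0=\emptyset$ for small $r.$

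Fix $(x,t)\in N,$ let $z\in\Gamma(t)$ be a point nearest to $x,$ and put $d:=|x-z|.$ Below, $i$ runs over the indices with $(x,t)\in\supp\eta_i,$ and all $O(d)$ terms are uniform on $N.$ Since $|w_i(x,t)|=|x-\hat x_i|\ge d,$ we have $d\le|u(x,t)|\le r.$ For small $r$ the segment $[x,z]\times\{t\}$ therefore lies in a fixed compact subset of $U_i,$ and at $(x,t)$
$$
w_i=O(d),\qquad\nabla w_i=a_i\nu_{E(t)}(z)+O(d),\qquad\nabla u=\Big(\sum_i\eta_ia_i\Big)\nu_{E(t)}(z)+O(d),
$$
where $a_i:=|\nabla w_i(z,t)|\ge1.$ Thus, for small $r,$ we get $|\nabla u|\ge1/2$ and $\nu_u-\nu_{w_i}=O(d).$ In particular $R_i:=A_{w_i}-A_u=O(d).$ By \eqref{eq:local} and $A_{w_i}\nabla w_i=0,$
$$
\p_tu-A_u:\nabla^2u=\sum_i\Big[\eta_i\,R_i:\nabla^2w_i+2\nabla\eta_i\cdot R_i\nabla w_i+w_i\big(\p_t\eta_i-A_u:\nabla^2\eta_i\big)\Big]=O(d).
$$
This proves (b). If $x\in\p\Omega,$ then $\hat x_i\in\Gamma(t)\cap\p\Omega$ and $|\hat x_i-x|=O(d).$ Since $\beta$ is locally Lipschitz,
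$$
\nu_u\cdot\be_n=\nu_{w_i}\cdot\be_n+O(d)=-\beta(\hat x_i)+O(d)=-\beta(x)+O(d).
$$
As $\|\beta\|_\infty<1,$ both claims in (c) follow for small $r.$
\end{proof}

\subsection{Explicit barriers}

\begin{definition}[\textbf{Barriers}]\label{def:barrier}
Let $v\in C^2_1(Q)$ have bounded and uniformly continuous derivatives $\nabla v,$ $\p_tv,$ and let $|v|\ge1/2$ outside a compact set. We call $v$ a \emph{$\beta$-barrier} if
\begin{align}
&\nabla v\ne0\quad\text{and}\quad\p_tv<|\nabla v|\kappa_v&&\text{on $\{v=0\},$}\label{B1}\\
&\nu_v\cdot\be_n+\beta>0&&\text{on $\{v=0,\ x_n=0\},$}\label{B2}\\
&\nabla'v\ne0\quad\text{and}\quad\p_tv<|\nabla'v|\kappa_v&&\text{on $\{v=0,\ x_n=0\}.$}\label{B3}
\end{align}
We associate with $v$ the closed sets $G_v(t):=\{x\in\cl\Omega:\ v(x,t)\le0\}.$
\end{definition}

\begin{remark}\label{rem:layer}
Conditions \eqref{B1} and \eqref{B2} say that $G_v$ is a strict supersolution of \eqref{eq:flow}. To see the role of \eqref{B3}, take an affine $v$ with $\p_tv>0,$ $\p_nv<0$ and $\nabla'v\neq0,$ and a point $x\in\p\Omega$ with $v(x,t)=0.$ The point of the plane $\{v(\cdot,t-\tau)=0\}$ nearest to $x$ lies below $\p\Omega.$ The distance from $x$ to the part of this plane in $\Omega$ is $\tau\p_tv/|\nabla'v|$ rather than $\tau\p_tv/|\nabla v|.$ So at the contact line, the distance term in $\cF_\beta$ may measure the horizontal velocity instead of the normal one.
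\end{remark}

\begin{lemma}[\textbf{Existence of barriers}]\label{lem:barriers}
Let $u$ be given by Lemma \ref{lem:defining}. There exist $K,L>1$ such that for all small $\eps>0$ the function
$$
\psi_\eps(x,t):=\eps e^{Kt-Lx_n}-\eps^3e^{-x_n/\eps^2}
$$
satisfies $0<\psi_\eps\le\eps e^{KT}$ in $Q,$ the function $v^+:=u-\psi_\eps$ is a $\beta$-barrier, and $v^-:=-u-\psi_\eps$ is a $(-\beta)$-barrier.
\end{lemma}

\begin{proof}
The estimates in Lemma \ref{lem:defining} (b) and (c) are invariant under $(u,\beta)\mapsto(-u,-\beta),$ so it suffices to treat $v:=v^+.$ In this proof $C$ denotes constants independent of $K,$ $L$ and $\eps.$ We choose first $L,$ then $K,$ and then $\eps,$ requiring from the outset that $L\eps^2\le1$ and $L\eps e^{KT}\le r.$

Write $\phi:=\eps e^{Kt-Lx_n}$ and $h:=e^{-x_n/\eps^2}.$ Then $\eps h\le\phi,$ so $0<\psi_\eps<\phi\le\eps e^{KT}.$ The requirements in the first sentence of Definition \ref{def:barrier} hold by Lemma \ref{lem:defining} (a). Moreover,
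$$
\p_tv=\p_tu-K\phi,\qquad\nabla v=\nabla u+\lambda\be_n,\qquad\nabla^2v=\nabla^2u+\Big(\frac h\eps-L^2\phi\Big)\be_n\otimes\be_n,
$$
where $\lambda:=L\phi-\eps h$ satisfies $(L-1)\phi\le\lambda\le L\phi\le1/4.$

Consider a zero of $v.$ There $0<u=\psi_\eps<\phi\le r,$ so the point lies in $N$ and $1/4\le|\nabla v|\le C.$ If $x_n=0,$ then by Lemma \ref{lem:defining} (c)
$$
\p_nv+\beta|\nabla v|\ge\p_nu+\beta|\nabla u|+(1-\|\beta\|_\infty)\lambda\ge\big[(1-\|\beta\|_\infty)(L-1)-C\big]\phi.
$$
Fix $L$ so large that the bracket is positive. This gives \eqref{B2}.

Next, at any zero of $v$ we have $|A_v-A_u|\le CL\phi$ and $A_v:(\be_n\otimes\be_n)=|\nabla'u|^2/|\nabla v|^2\le1.$ Hence, by Lemma \ref{lem:defining} (b),
\begin{equation}\label{eq:strict}
|\nabla v|\kappa_v-\p_tv\ge(K-C-CL-L^2)\phi+\frac h\eps\,\frac{|\nabla'u|^2}{|\nabla v|^2}.
\end{equation}
Fix $K>C+CL+L^2.$ This gives \eqref{B1}.

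Finally, on $\{v=0,\ x_n=0\}$ we have $h=1,$ $|\nabla'v|=|\nabla'u|\ge1/C$ and $|\p_tv|\le C+K.$ By \eqref{eq:strict}, $\kappa_v\to+\infty$ uniformly on this set as $\eps\to0^+.$ This gives \eqref{B3} for small $\eps.$
\end{proof}

\subsection{Comparison of minimizers of $\cF_\beta$ with barriers}

\begin{lemma}[\textbf{Calibration}]\label{lem:calibration}
Let $v$ be a $\beta$-barrier. There exist $\tau_0>0$ and a vector field $\xi:Q\to\R^n,$ of class $C^1$ in $x$ with bounded gradient, such that
\begin{equation}\label{eq:xi}
|\xi|\le1,\qquad\xi=\nu_v\quad\text{on $\{v=0\},$}\qquad\xi\cdot\be_n+\beta\ge0\quad\text{on $\{x_n=0\},$}
\end{equation}
and the following holds. If $\tau\in(0,\tau_0),$ $t\in[\tau,T],$ and $H\subset\Omega\cap G_v(t-\tau)$ satisfies $0<P(H,\Omega)<+\infty,$ then
\begin{equation}\label{eq:positive}
\frac{\sd_H}{\tau}+\Div\xi(\cdot,t)>0\quad\text{in $\Omega\setminus G_v(t).$}
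\end{equation}
\end{lemma}

\begin{proof}
By compactness there is $\delta\in(0,1/2)$ such that
\begin{equation}\label{eq:margin}
\begin{aligned}
&\nabla v\neq0\quad\text{and}\quad\p_tv-|\nabla v|\kappa_v\le-\delta&&\text{on $\{|v|\le\delta\},$}\\
&\nabla'v\neq0\quad\text{and}\quad\p_tv-|\nabla'v|\kappa_v\le-\delta&&\text{on $\{|v|\le\delta,\ x_n\le\delta\},$}
\end{aligned}
\end{equation}
and $\nu_v\cdot\be_n+\beta>0$ on $\{|v|\le\delta,\ x_n=0\}.$ Take $\zeta\in C_c^\infty((-\delta,\delta);[0,1])$ with $\zeta=1$ on $[-\delta/2,\delta/2],$ and set
$$
\xi:=\zeta(v)\,\nu_v+(1-\zeta(v))\,\be_n.
$$
Then \eqref{eq:xi} holds, because $1+\beta>0.$ The gradient $\nabla\xi$ is continuous with compact support in $Q,$ hence bounded.

Suppose that \eqref{eq:positive} fails at some $x\in\Omega,$ that is,
$$
v(x,t)>0\quad\text{and}\quad\sd_H(x)\le-\tau q,\qquad\text{where }q:=\Div\xi(x,t).
$$
Let $B:=\{y\in\cl\Omega:\ |y-x|\le\tau|q|\}.$ If $q\le0,$ then $B$ meets $\cl H.$ If $q>0,$ then $x\in H$ and the convex set $\{y\in\Omega:\ |y-x|<\tau q\}$ does not meet $\p^*H,$ so $B\subset\cl H.$ Since $\cl H\subset G_v(t-\tau),$ every $y\in B\cap\cl H$ satisfies
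\begin{equation}\label{eq:taylor}
0<v(x,t)\le v(x,t)-v(y,t-\tau)=\tau\p_tv+\nabla v\cdot(x-y)+o(\tau).
\end{equation}
Here and below, derivatives are evaluated at $(x,t).$ The term $o(\tau)$ is uniform in $x,y,t$ and $H,$ because $\Div\xi$ is bounded and $\nabla v,$ $\p_tv$ are uniformly continuous.

In particular $v(x,t)=O(\tau).$ So if $\tau_0$ is small, then $0<v(x,t)<\delta/2,$ $q=\kappa_v$ and $\tau|q|\le\delta.$ We now choose $y\in B\cap\cl H$ as follows.
\begin{itemize}
\item If $q\le0,$ take any such $y.$ Then $\nabla v\cdot(x-y)\le-\tau|\nabla v|\kappa_v.$
\item If $q>0$ and $x_n>\delta,$ take $y=x+\tau q\,\nu_v.$ Then $\nabla v\cdot(x-y)=-\tau|\nabla v|\kappa_v.$
\item If $q>0$ and $x_n\le\delta,$ take $y=x+\tau q\,\nabla'v/|\nabla'v|.$ Then $\nabla v\cdot(x-y)=-\tau|\nabla'v|\kappa_v.$
\end{itemize}
In each case \eqref{eq:margin} and \eqref{eq:taylor} give $0<-\delta\tau+o(\tau).$ This is impossible if $\tau_0$ is small enough.
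\end{proof}

\begin{proposition}[\textbf{One-step comparison}]\label{prop:comparison}
Let $v^+$ be a $\beta$-barrier, and let $v^-$ be a $(-\beta)$-barrier which is negative outside a compact set. There exists $\tau_0>0$ with the following property. If $\tau\in(0,\tau_0),$ $t\in[\tau,T],$ $F_0\in BV(\Omega;\{0,1\})$ is bounded with $|F_0|>0,$ and $F$ minimizes $\cF_\beta(\cdot;F_0,\tau),$ then:
\begin{itemize}
\item[\rm(a)] $F_0\subset G_{v^+}(t-\tau)$ implies $F\subset G_{v^+}(t);$
\item[\rm(b)] $\Omega\setminus F_0\subset G_{v^-}(t-\tau)$ implies $\Omega\setminus F\subset G_{v^-}(t).$
\end{itemize}
\end{proposition}

\begin{proof}
Let $\tau_0$ be the smaller of the numbers given by Lemma \ref{lem:calibration} for $(v^+,\beta)$ and $(v^-,-\beta).$ By the assumptions on $F_0,$ we have $P(F_0,\Omega)>0,$ and $\dd_{F_0}$ is continuous and integrable on $F_0.$ It is also integrable on $F,$ because $\cF_\beta(F;F_0,\tau)\le\cF_\beta(F_0;F_0,\tau)<+\infty.$

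(a) Let $G:=\Omega\cap G_{v^+}(t)$ and $S:=F\setminus G,$ and let $\xi=\xi(\cdot,t)$ be the field associated with $v^+.$ Since $\{v^+(\cdot,t)=0\}$ is a compact regular level set, $G$ has finite perimeter in $\Omega,$ and its outer normal there is $\xi.$ In particular $S\in BV(\Omega;\{0,1\}).$ Comparing $F$ with $F\setminus S=F\cap G$ we get
\begin{equation}\label{eq:minimality}
P(F,\Omega)-P(F\cap G,\Omega)+\int_{\p\Omega}\beta\chi_S\,d\cH^{n-1}+\frac1\tau\int_S\sd_{F_0}\,dx\le0.
\end{equation}
On the other hand, by \eqref{eq:submod}, \eqref{eq:xi}, the identity $\chi_{F\cup G}-\chi_G=\chi_S$ and \eqref{eq:gauss},
\begin{align*}
P(F,\Omega)-P(F\cap G,\Omega)&\ge P(F\cup G,\Omega)-P(G,\Omega)\ge-\int_\Omega\xi\cdot D\chi_{F\cup G}+\int_\Omega\xi\cdot D\chi_G\\
&=\int_S\Div\xi\,dx+\int_{\p\Omega}(\xi\cdot\be_n)\chi_S\,d\cH^{n-1}.
\end{align*}
Therefore
$$
\int_S\Big(\frac{\sd_{F_0}}\tau+\Div\xi\Big)dx+\int_{\p\Omega}(\xi\cdot\be_n+\beta)\chi_S\,d\cH^{n-1}\le0.
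$$
The first integrand is positive by \eqref{eq:positive} with $H=F_0,$ and the second is nonnegative by \eqref{eq:xi}. Hence $|S|=0.$ Since $G_{v^+}(t)$ is closed, it contains $F.$

(b) Let $G:=\Omega\cap G_{v^-}(t)$ and $S:=(\Omega\setminus F)\setminus G.$ The set $S$ is bounded, so $S$ and $F\cup S$ belong to $BV(\Omega;\{0,1\}).$ Comparing $F$ with $F\cup S$ gives exactly \eqref{eq:minimality} with $(\Omega\setminus F,\,\Omega\setminus F_0,\,-\beta)$ in place of $(F,F_0,\beta).$ The rest of the argument is unchanged, now with the field associated with $v^-.$
\end{proof}

\section{Proof of Theorem \ref{teo:main}}\label{sec:proof}

Fix $T\in(0,T^\dag)$ and $\rho>0.$ Let $u$ and $r$ be given by Lemma \ref{lem:defining}; we may assume $\rho\le r.$ The function $t\mapsto\min u(\cdot,t)$ is continuous and negative on $[0,T].$ Hence we can take $\eps$ in Lemma \ref{lem:barriers} so small that
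\begin{equation}\label{eq:eps}
\eps e^{KT}\le\rho/2\qquad\text{and}\qquad\min u(\cdot,t)<-\eps e^{KT}\quad\text{for all $t\in[0,T].$}
\end{equation}
Let $\tau_0$ be given by Proposition \ref{prop:comparison} for $v^\pm=\pm u-\psi_\eps,$ and decrease it so that $\tau_0\|\p_tu\|_\infty\le\rho/2.$

Let $\{F(\tau,k)\}$ be any flat flow starting from $E_0$ with $\tau<\tau_0.$ We claim that
\begin{equation}\label{eq:trapped}
\{x\in\Omega:\ u(x,k\tau)<-\psi_\eps(x,k\tau)\}\subset F(\tau,k)\subset\{x\in\Omega:\ u(x,k\tau)\le\psi_\eps(x,k\tau)\}
\end{equation}
whenever $k\tau\le T.$ Equivalently, $\Omega\setminus F(\tau,k)\subset G_{v^-}(k\tau)$ and $F(\tau,k)\subset G_{v^+}(k\tau).$

For $k=0$ the claim follows from Lemma \ref{lem:defining} (a) and $\psi_\eps>0.$ Suppose it holds for $k-1.$ Then $F(\tau,k-1)$ is bounded, and it has positive volume by \eqref{eq:eps}. Proposition \ref{prop:comparison} with $t=k\tau$ now gives the claim for $k.$

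Let $t\in[0,T]$ and $k:=\intpart{t/\tau}.$ By \eqref{eq:trapped} and Lemma \ref{lem:defining} (a), every $x\in F(\tau,k)\Delta E(t)$ satisfies
$$
|u(x,t)|\le\eps e^{KT}+\tau\|\p_tu\|_\infty\le\rho.
$$
Thus $\dist(x,\Gamma(t))\le\rho$ by Lemma \ref{lem:defining} (b), which proves \eqref{eq:uniform}.

Finally, let $F(\cdot)\in GMM(\cF_\beta,E_0).$ Passing to the limit in \eqref{eq:uniform} along the flat flows which define $F(\cdot),$ we obtain
$$
|F(t)\Delta E(t)|\le|\{x:\ \dist(x,\Gamma(t))\le\rho\}|\quad\text{for all $t\in[0,T]$ and $\rho>0.$}
$$
As $\rho\to0^+$ the right-hand side tends to $|\Gamma(t)|=0.$ Since $T<T^\dag$ was arbitrary, \eqref{eq:main} follows. \qed

\end{document}
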